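\documentclass[10pt,a4paper]{article}
\usepackage{amsmath,amssymb,mathrsfs}
\usepackage[margin=2.3cm]{geometry}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{condition}[theorem]{Condition}
\newtheorem{example}[theorem]{Example}
\def\proof{\noindent{\it Proof.~~}}
\def\qed{\hfill$\Box$\medskip}
\newcommand{\E}{\mathbf{E}}
\newcommand{\PP}{\mathbf{P}}
\newcommand{\Q}{\mathbf{Q}}
\newcommand{\U}{\mathbb{U}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cR}{\mathcal{R}}

\begin{document}
\title{\bf\Large Sharp and Uniform Functional Limit Theorems\\ for Marked Hawkes Point Measures}
\author{Claude}
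\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We replace the assumptions in the functional central limit theorem of Horst and Xu for marked Hawkes point measures by necessary and sufficient ones, and we make the convergence uniform in the test function. Convergence is uniform in time and over a class of functions of the mark if and only if the process is subcritical, the mass of the kernel is square integrable and the class is Donsker. For functions of both time and mark, second moments are not enough. Convergence is uniform over every Donsker class if, in addition, the kernel splits into a part whose mass lies in the Lorentz space $L^{2,1}$ and a part whose $L^2$-norm satisfies a Gaussian tail condition. Such a splitting is also necessary for nonincreasing kernels, for product kernels, and for kernels with a time moment of order greater than $1/2$.
\end{abstract}

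\section{Introduction}

Let $\nu_H$ and $\nu_I$ be probability measures on a Lusin space $\U$, and let $\phi:\mathbb{R}_+\times\U\to[0,\infty)$ be a measurable \textit{kernel}. On a filtered probability space $(\Omega,\mathscr{F},(\mathscr{F}_t),\PP)$, let $N_I$ be an $(\mathscr{F}_t)$-Poisson random measure with intensity $\lambda_I\,dt\,\nu_I(du)$. A \textit{marked Hawkes point measure with homogeneous immigration} is a marked point process $N_H=\sum_k\delta_{(\tau_k,\xi_k)}$, having no jump time in common with $N_I$, whose compensator is $Z(t)\,dt\,\nu_H(du)$ with
\[
Z(t)=\mu_0(t)+\int_{(0,t)\times\U}\phi(t-s,u)\,(N_I+N_H)(ds,du).
\]
Here $\mu_0\ge0$ is $\mathscr{F}_0$-measurable. The marks $\xi_k$ are i.i.d.\ with law $\nu_H$. We put $N_t:=N_H((0,t]\times\U)$ and
\[
\phi_i(t):=\int_\U\phi(t,u)\,\nu_i(du)\quad(i\in\{H,I\}),\qquad m(u):=\int_0^\infty\phi(t,u)\,dt,\qquad \rho:=\|\phi_H\|_{L^1}.
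\]
Our standing assumptions are that $\phi_H$ and $\phi_I$ are integrable, that $\lambda_I\|\phi_I\|_{L^1}>0$, and that $\|\mu_0\|_{L^1}<\infty$ a.s. The last property is also used in the proofs of \cite{HX21}.

This model extends the processes of Hawkes \cite{H71}. Horst and Xu \cite[Theorem~3.11]{HX21} proved that, when $\rho<1$, its fluctuations converge to the sum of a Gaussian white noise and a correlated Brownian motion multiplied by $\nu_H$. They assume, for $i\in\{H,I\}$, some $\alpha>1$ and some $\theta_0>\alpha/(2\alpha-2)$, that
\begin{equation}\label{HXcond}
\int_0^\infty t^{\theta_0}\phi_i(t)\,dt+\int_\U\big(\|\phi(u)\|_\infty^{2\alpha}+m(u)^{2\alpha}\big)\,\nu_i(du)<\infty .
\end{equation}
Their proof treats fixed bounded functions of the mark.

Weaker assumptions are known to suffice in related finite-dimensional problems. Without marks, Bacry et al.\ \cite{BDHM13} proved a functional CLT centered at the mean, and Horst and Xu \cite{HX24} found the exact condition for a linear centering. Cheng and Wang extended these results to multivariate nonlinear processes \cite{CW26a} and to discrete-time processes with square integrable real marks \cite{CW26b}. For marked processes in continuous time, one-dimensional CLTs are due to Karabash and Zhu \cite{KZ15} and to Basrak et al.\ \cite{BWZ19}. Massat \cite{M26} obtained a quantitative functional CLT for product kernels, centered at the compensator. Tang et al.\ \cite{TKBW26} proved a uniform CLT for a parametric spectral empirical process. We know of no earlier theorem for Hawkes point measures indexed by general Donsker classes.

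Our first result, Theorem~\ref{T1}, characterizes convergence uniformly in time and over a class of functions of the mark. The only conditions on the kernel are $\rho<1$ and $m\in L^2(\nu_H+\nu_I)$. Together with Proposition~\ref{Pcent}, it gives the exact range of validity of the theorem of Horst and Xu.

Our second and principal result, Theorem~\ref{T2}, treats $N_H$ as a random measure in both variables. We ask when \textit{every} class of functions of time and mark that satisfies the uniform CLT for independent samples also satisfies it for $N_H$. For kernels with a time moment of order greater than $1/2$, the answer is that $m$ must belong to $L^{2,1}$. Ledoux and Talagrand \cite{LT86} showed that the same space describes the multipliers for the CLT in Banach spaces. In general, however, the answer is not a moment condition on $m$. A large family that is spread over a long time is hidden by the Gaussian fluctuations, and its visibility is measured by $\|\phi(u)\|_{L^2}$. Condition~\ref{C2} combines the two effects. It is sufficient for all kernels and necessary for all nonincreasing ones.

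The $L^{2,1}$ part of the proof adapts the layer decomposition behind the multiplier inequality; see \cite{GZ84} and \cite[Section~2.9]{VW96}. For the other part we remove the places where large families overlap, using decoupling by random partitions as in \cite{BT87}. We show that the remaining process has subgaussian increments, and apply Talagrand's majorizing measure theorem \cite{T87}.

Section~2 describes the cluster representation. Section~3 contains the main results and two examples, and Section~4 contains the proofs.

\medskip
\textbf{Notation.} We write $\nu:=\nu_H+\nu_I$ and $\|f\|_{2,1}:=\int_0^\infty\nu(|f|>x)^{1/2}dx$. The space $L^{2,1}(\nu)$ where this quantity is finite contains $L^p(\nu)$ for all $p>2$ and is contained in $L^2(\nu)$. Norms such as $\|\phi(u)\|_{L^2}$ are taken in time. Let $\pi(dt,du):=dt\,\nu_H(du)$ on $\mathbb{R}_+\times\U$, and let $\pi_1$ be its restriction to $[0,1]\times\U$. A function $g\in L^2(\pi_1)$ is extended by zero, and
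\[
\bar g(t):=\nu_H(g(t,\cdot)),\qquad g_T(t,u):=T^{-1/2}g(t/T,u).
\]
We write $\|X\|_\cH:=\sup_{h\in\cH}|X(h)|$. The $\epsilon_i$ are independent random signs, and a tilde on a Poisson measure denotes compensation. The constants $c,C>0$ may change from line to line.

\section{Cluster representations}

Suppose first that $\mu_0=0$. Let every individual born at time $s$ with mark $u$ have children according to a Poisson measure with intensity $\phi(\cdot-s,u)\pi$. Then $N_H$ can be realized as the set of descendants of the points of $N_I$; see \cite{HO74,BNT02}. Let $\Q$ be the law of the family tree, or \textit{cluster}, of an immigrant arriving at time $0$. The arrival times and clusters form a Poisson measure $\Pi$ with intensity $\lambda_I\,ds\otimes\Q$. The mean measure of $N_H$ is $z\pi$, where
\[
z(t):=\lambda_I\int_0^tR_I(s)\,ds,\qquad R_I:=\sum_{n\ge0}\phi_I*\phi_H^{(*n)} .
\]

Give the immigrant the number $0$, and number its $K$ descendants in breadth-first order. Let $t_k$, $u_k$ and $D_k$ be the birth time, mark and number of children of individual $k$. The event $\{K\ge k\}$ and the time $t_k$ are determined by the birth times of the children of individuals $0,\dots,k-1$. We may therefore extend $(u_k,D_k)_{k\ge1}$ to an i.i.d.\ sequence, with $K$ a stopping time of the exploration. By translation invariance of Lebesgue measure,
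\begin{equation}\label{rank}
\text{the $k$-th descendants of all immigrants form a Poisson measure with intensity at most }\lambda_I\Q(K\ge k)\,\pi .
\end{equation}

\begin{condition}\label{C1}
$\rho<1$ and $m\in L^2(\nu)$.
\end{condition}

When $\rho<1$, the function $z$ increases to $\lambda_H:=\lambda_I\|\phi_I\|_{L^1}/(1-\rho)=\lambda_I\Q[K]$, and we set $r:=m/(1-\rho)$.

\begin{lemma}\label{Lsize}
Assume Condition~\ref{C1}.
\begin{enumerate}
\item[(1)] For $f\in L^2(\nu_H)$,
\[
\lambda_I\Q\Big[\Big(\sum_{k=1}^Kf(u_k)\Big)^2\Big]=\lambda_H\,\nu_H\big((f+r\nu_H(f))^2\big)+\lambda_I\,\nu_I(r^2)\,\nu_H(f)^2 .
\]
\item[(2)] Replace $\phi$ by a smaller kernel with masses $\check m(u)$. Let $\check K$ be the number of descendants of an individual whose mark has law $\nu_I$ or $\nu_H$. Then $\sum_{n\ge1}\PP(\check K\ge n)^{1/2}\le C(1+\|\check m\|_{2,1})$, with $C$ independent of the smaller kernel.
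\end{enumerate}
\end{lemma}
\proof (1) Let $a=\nu_H(f)/(1-\rho)$. Since $K=D_0+\dots+D_K$, the sum equals $aD_0+\sum_{k=1}^K(f(u_k)+a(D_k-1))$. The last summands are centered, with variance $\nu_H((f+am)^2)-a^2(1-\rho)$. Also $\Q[D_0^2]=\nu_I(m^2)+\|\phi_I\|_{L^1}$. Wald's second identity gives the formula.

(2) Use the same notation for the smaller kernel, and let $\eta=(1-\rho)/4$. On $\{\check K\ge n\}$ we have $D_0+\dots+D_{n-1}\ge n$. Thus either $D_k>\eta n$ for some $k\le\check K$, or $\sum_{1\le k<n}(D_k\wedge\eta n)$ exceeds its mean by at least $3\eta n$. The first event has probability at most $\PP(D_0>\eta n)+\E[\check K]\PP(D_1>\eta n)$. Chernoff's bound gives $\PP(D_k>x)\le\nu(\check m>x/8)+e^{-x}$. In the second event the variance is at most $Cn$, so Bennett's inequality bounds its probability by $(C/n)^3$. Hence $\PP(\check K\ge n)\le C\nu(\check m>\eta n/8)+Cn^{-3}$, and the claim follows.
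\qed

For $g\in L^2(\pi_1)$ we study the normalized measure
\[
\hat N^T(g):=N_H(g_T)-\pi(zg_T).
\]
Under Condition~\ref{C1}, let $W_H$ and $W_I$ be independent Gaussian white noises with intensities $\lambda_H\,dt\,\nu_H(du)$ and $\lambda_I\,dt\,\nu_I(du)$, and define
\[
\mathbb{W}(g):=W_H(g+r\bar g)+W_I(r\bar g).
\]
For $g=\one_{[0,t]}f$ this is the limit in \cite{HX21}. Since $\nu_I(r^2)>0$, the standard deviation of $\mathbb{W}(g)$ is equivalent to $\|g\|_{L^2(\pi_1)}$.

\begin{lemma}\label{Lfidi}
Under Condition~\ref{C1} and for $\mu_0=0$, the finite-dimensional distributions of $\hat N^T$ converge to those of $\mathbb{W}$.
\end{lemma}
\proof By linearity it suffices to consider one $g$. After rescaling time, $\sqrt T\hat N^T(g)$ is the integral of $\sum_{k=1}^Kg(s+t_k/T,u_k)$ against a compensated Poisson measure with intensity $\lambda_IT\,ds\otimes\Q$. For almost every cluster, the integrand converges in $L^2(ds)$ to $\sum_kg(s,u_k)$. Its norm is at most $\sum_k\|g(u_k)\|_{L^2}$, which lies in $L^2(\Q)$ by Lemma~\ref{Lsize}(1). So the convergence holds in $L^2(ds\otimes\Q)$. The CLT for compound Poisson variables and Lemma~\ref{Lsize}(1) finish the proof.
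\qed

We next recall some facts about empirical processes. By a \textit{Donsker class} for a probability measure we mean a countable class of square integrable functions, with bounded means, whose i.i.d.\ empirical process converges weakly in $\ell^\infty$ to a tight limit. Countability serves only to avoid questions of measurability. Let $\Pi_\mu$ be a Poisson measure with intensity $\mu$, and let $W$ be a white noise with intensity $\pi$. Set
\[
\cR(\mu,\cH):=\E\sup_{h\in\cH}\Big|\sum_{x\in\Pi_\mu}\epsilon_xh(x)\Big|,\qquad
\omega(\lambda,\cG):=\lambda^{-1/2}\cR(\lambda\pi_1,\cG),\qquad w(\cH):=\E\|W\|_\cH .
\]
A $\pi_1$-Donsker class $\cG$ is totally bounded in $L^2(\pi_1)$, and its envelope $F=\sup_{g\in\cG}|g|$ satisfies $x^2\pi_1(F>x)\to0$. With $\cG_\delta:=\{g-g':g,g'\in\cG,\ \|g-g'\|_{L^2(\pi_1)}<\delta\}$, it also satisfies
\begin{equation}\label{Dfacts}
\sup_{\lambda>0}\omega(\lambda,\cG)<\infty,\qquad\lim_{\delta\to0}\Big(w(\cG_\delta)+\limsup_{\lambda\to\infty}\omega(\lambda,\cG_\delta)\Big)=0 .
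\end{equation}
These facts follow from \cite[Section~2.3]{VW96} by conditioning on the number of points. Conversely, by symmetrization, the expected supremum of the i.i.d.\ empirical process over any $\cG$ is at most $C\sup_\lambda\omega(\lambda,\cG)$.

A general $\mu_0$ adds an independent population to $N_H$. If $\rho<1$, this population is a.s.\ finite. The law of each of its points is absolutely continuous with respect to $\pi$, and $\pi(F_T>\eta)=T\pi_1(F>\eta\sqrt T)\to0$ for every $\eta>0$. Its contribution to $\hat N^T$ therefore vanishes in probability, uniformly over every Donsker class. In particular, Lemma~\ref{Lfidi} holds for general $\mu_0$.

\section{Main results}

\subsection{Point measures}

We call a class $\cG\subset L^2(\pi_1)$ \textit{Hawkes--Donsker} if $\hat N^T$ converges weakly in $\ell^\infty(\cG)$ to a tight limit as $T\to\infty$. Under Condition~\ref{C1} the limit is necessarily $\mathbb{W}$. We begin with functions of the mark.

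\begin{theorem}\label{T1}
Let $\cF\subset L^2(\nu_H)$ be countable and contain the constant $1$. The class $\{\one_{[0,t]}f:t\in[0,1],\,f\in\cF\}$ is Hawkes--Donsker if and only if Condition~\ref{C1} holds and $\cF$ is $\nu_H$-Donsker. Moreover, Condition~\ref{C1} holds whenever $(N_T-a_T)/\sqrt T$ is tight as $T\to\infty$ for some constants $a_T$.
\end{theorem}

No rate of decay of the kernel appears here. Thus, in the subcritical regime, long memory does not produce the fractional Gaussian component anticipated in the conclusion of \cite{HX21}. It affects only the centering.

For functions of both time and mark we need a second condition.

\begin{condition}\label{C2}
There are nonnegative measurable kernels $\phi',\phi''$ with $\phi=\phi'+\phi''$, and a constant $\varepsilon>0$, such that
\[
\|\phi'(\cdot)\|_{L^1}\in L^{2,1}(\nu)\qquad\text{and}\qquad
\sup_{x\ge1}\;x^2\int_{\{\|\phi''(u)\|_{L^1}\ge x\}}\exp\big(\varepsilon\|\phi''(u)\|_{L^2}^2\big)\,\nu(du)<\infty .
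\]
\end{condition}

Under Condition~\ref{C1} this holds, for instance, if $m\in L^{2,1}(\nu)$ or if $\sup_u\|\phi(u)\|_{L^2}<\infty$. In particular, it follows from \eqref{HXcond}.

\begin{theorem}\label{T2}
\begin{enumerate}
\item[(1)] Under Conditions~\ref{C1} and \ref{C2}, every $\pi_1$-Donsker class is Hawkes--Donsker. Moreover, there are positive constants $C,a_k,q_k$ with $\sum_ka_k<\infty$ such that, for $\mu_0=0$, all $T>0$ and all countable $\cG\subset L^2(\pi_1)$,
\begin{equation}\label{maxineq}
\E\|\hat N^T\|_\cG\le C\,w(\cG)+\sum_ka_k\,\omega(q_kT,\cG).
\end{equation}
\item[(2)] Suppose that the kernel has one of the following properties:
\begin{enumerate}
\item[(a)] $\phi(\cdot,u)$ is nonincreasing for every $u$;
\item[(b)] $\int_0^\infty t^{\theta_0}(\phi_H+\phi_I)(t)\,dt<\infty$ for some $\theta_0>1/2$;
\item[(c)] $\phi(t,u)=m(u)\varphi(t)$ for some probability density $\varphi$.
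\end{enumerate}
Then every $\pi_1$-Donsker class is Hawkes--Donsker if and only if Conditions~\ref{C1} and \ref{C2} hold. In cases (b) and (c), this is equivalent to $\rho<1$ and $m\in L^{2,1}(\nu)$.
\end{enumerate}
\end{theorem}

The next result determines when one may use the linear centering of \cite{HX21}, that is, replace $\hat N^T$ by
\[
\bar N^T(g):=N_H(g_T)-\lambda_H\pi(g_T).
\]
Let $\Phi(t):=\int_t^\infty(\phi_H+\phi_I)(s)\,ds$. The first criterion below is the marked analogue of the one in \cite{HX24}.

\begin{proposition}\label{Pcent}
Assume Condition~\ref{C1}. The deterministic difference $\bar N^T-\hat N^T$ tends to zero
\begin{enumerate}
\item[(1)] uniformly over the class in Theorem~\ref{T1}, for $\cF$ Donsker, if and only if $\sqrt t\,\Phi(t)\to0$;
\item[(2)] uniformly over every $\pi_1$-Donsker class if and only if $\Phi\in L^2(\mathbb{R}_+)$.
\end{enumerate}
\end{proposition}

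Consequently, the functional CLT of Horst and Xu holds for all bounded functions of the mark exactly when Condition~\ref{C1} holds and $\sqrt t\,\Phi(t)\to0$.

\subsection{Shot noise processes}

Let $\psi(t,u)$ be measurable and c\`adl\`ag in $t$, with a finite limit $\psi(\infty,u)$. Define
\[
S_H^\psi(t):=\int_{(0,t]\times\U}\psi(t-s,u)\,N_H(ds,du),\qquad\psi^*(t,u):=\sup_{s\ge t}|\psi(\infty,u)-\psi(s,u)| .
\]

\begin{theorem}\label{T3}
Assume Condition~\ref{C1}, $\sqrt t\,\Phi(t)\to0$ and $\|\psi(\cdot)\|_\infty\in L^2(\nu_H)$. If $\sqrt t\,\nu_H(\psi^*(t,\cdot))\to0$, then
\[
\sqrt T\Big(\frac1TS_H^\psi(Tt)-\lambda_H\,\nu_H(\psi(\infty,\cdot))\,t\Big)\to\mathbb{W}\big(\one_{[0,t]}\psi(\infty,\cdot)\big)
\]
weakly in $\mathbb{D}([0,1],\mathbb{R})$. If $\psi$ is nondecreasing in $t$, the condition on $\psi^*$ is also necessary.
\end{theorem}

By comparison, \cite[Theorem~3.13]{HX21} requires decay of order $t^{-\theta_1}$ with $\theta_1>1$, and its proof uses a moment of order $2\alpha$ of $\psi^*(0,\cdot)$.

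\subsection{Examples}

\begin{example}\label{Ex1}{\rm (Exponential kernels)
Suppose that $\rho<1$ and $\nu(m>x)\asymp x^{-2}(\log x)^{-a}$ as $x\to\infty$. Let $\phi(t,u)=m\delta e^{-\delta t}$, where $m=m(u)$ and the rate $\delta>0$ is a function of $m$. Condition~\ref{C1} holds if and only if $a>1$. If $a>2$, every Donsker class is Hawkes--Donsker, whatever the rate. Now let $1<a\le2$ and
\[
\delta=m^{-2}(\log\log m)^\gamma\quad\text{for large }m.
\]
Then every Donsker class is Hawkes--Donsker if and only if $\gamma\le1$. Indeed, $\|\phi(u)\|_{L^2}^2=\frac12(\log\log m)^\gamma$, so for $\gamma\le1$ Condition~\ref{C2} holds with $\varepsilon=1$ and $\phi''=\phi$ for large $m$. The case $\gamma>1$ is treated at the end of Section~\ref{Snec}.}
\end{example}

\begin{example}\label{Ex2}{\rm (Randomly scattered kernels)
Some restriction on the kernel is needed in Theorem~\ref{T2}(2). Let $\nu_H$ be carried by marks with kernel $\frac12\one_{[0,1]}$. Let an immigrant have kernel $2^{-j}\one_{[0,4^j]}$ with probability proportional to $4^{-j}j^{-2}$, $j\ge1$. The $L^2$-norms are bounded, so Theorem~\ref{T2}(1) applies to this process. It also applies to the first generation alone, which is the model with $\phi_H=0$.

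The later generations form a Hawkes point measure of their own. The mark of an immigrant is now the list $s_1,\dots,s_n$ of the ages at which its children were born, and its kernel is $\frac12\sum_l\one_{[s_l,s_l+1]}$. By taking differences and using Lemma~\ref{Lfidi}, every Donsker class is Hawkes--Donsker for this measure.

Here $m=n/2$ lies in $L^2$ but not in $L^{2,1}$. The kernel is supported on a set of measure at most $2m$. So in any splitting, $\|\phi''(u)\|_{L^2}^2\ge m/8$ on $B:=\{\|\phi''(u)\|_{L^1}\ge m/2\}$. Condition~\ref{C2} would give $m\one_B$ an exponential moment and put $m\one_{B^c}$ in $L^{2,1}$. It therefore fails.}
\end{example}

\section{Proofs of the main results}

\subsection{Proofs of Theorems~\ref{T1}, \ref{T3} and Proposition~\ref{Pcent}}

\begin{lemma}\label{Lmon}
Let $V$ be a right-continuous nondecreasing process defined on the space of clusters, with $V(t)=0$ for $t<0$ and $\Q[V(\infty)^2]<\infty$. Then
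\[
T^{-1/2}\sup_{t\le T}\Big|\int\big(V(t-s)-V(\infty)\one_{\{s\le t\}}\big)\,d\tilde\Pi\Big|\overset{\PP}\longrightarrow0 .
\]
\end{lemma}
\proof Let $0\le f_t\le F$ be a right-continuous nondecreasing family of integrands. Then $\Pi((f_t-f_{t'})^2)\le|\Pi(Ff_t)-\Pi(Ff_{t'})|$. Hence the family is covered by at most $1+\eta^{-2}$ balls of radius $\eta\,\Pi(F^2)^{1/2}$ in $L^2(\Pi)$. Symmetrization and Dudley's entropy bound give
\begin{equation}\label{chain}
\E\sup_t|\tilde\Pi(f_t)|^p\le C\,\E\big[\Pi(F^2)^{p/2}\big],\qquad p=2,4.
\end{equation}
We apply this separately to $V(t-s)$ and to $V(\infty)\one_{\{s\le t\}}$. By the case $p=2$, the clusters with $V(\infty)>b$ contribute arbitrarily little for large $b$, uniformly in $T$. We may thus assume $V\le b$.

Divide $[0,T]$ into $n$ equal intervals. On one of them, $[t',t'']$, the increments have envelope $V(t''-s)-V(t'-s)\le b$, whose integral in $s$ is at most $bT/n$. The same holds for the second family. By \eqref{chain}, the largest oscillation over the $n$ intervals has fourth moment at most $C(T^2/n+T)$. At each grid point the variance of the integral is at most $\lambda_I\int_0^T\Q[(V(\infty)-V(t))^2]\,dt=o(T)$. Let $T\to\infty$ and then $n\to\infty$.
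\qed

\noindent\textit{Proof of Theorem~\ref{T1}.} We use the identity
\begin{equation}\label{split}
\hat N^T(\one_{[0,t]}f)=T^{-1/2}\sum_{k\le N_{Tt}}\big(f(\xi_k)-\nu_H(f)\big)+\nu_H(f)\,\hat N^T(\one_{[0,t]}).
\end{equation}
Assume Condition~\ref{C1}. Apply Lemma~\ref{Lmon} to $K(t):=\#\{1\le k\le K:t_k\le t\}$. By Donsker's theorem for compound Poisson processes, $t\mapsto\hat N^T(\one_{[0,t]})$ is asymptotically equicontinuous. In particular, $N_{Tt}/T\to\lambda_Ht$ uniformly in probability. If $\cF$ is Donsker, the sequential empirical process of $(\xi_k)$ is asymptotically equicontinuous in time and $f$; see \cite[Theorem~2.12.1]{VW96}. Both terms in \eqref{split} are then asymptotically tight, and Lemma~\ref{Lfidi} identifies the limit.

Next, suppose that $(N_T-a_T)/\sqrt T$ is tight. Then $|\E e^{i\vartheta N_T/\sqrt T}|\ge1/2$ for all $\vartheta$ in some interval $[0,\vartheta_0]$ and all large $T$. The population generated by $\mu_0$ is independent of $\Pi$, so
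\[
\lambda_I\int_0^T\Q\big[1-\cos(\vartheta K(t)/\sqrt T)\big]\,dt\le\log2 .
\]
Averaging over $\vartheta$ gives $\int_0^1\Q[K(Tt)^2\wedge T]\,dt\le C$. By monotone convergence, $\Q[K^2]<\infty$. Since $\Q[K]=\|\phi_I\|_{L^1}\sum_n\rho^n$, we get $\rho<1$. Since $K\ge D_0+D_1\one_{\{D_0\ge1\}}$, we get $m\in L^2(\nu)$.

Finally, suppose that the class is Hawkes--Donsker. It contains $1$, so Condition~\ref{C1} holds. The limit $\mathbb{W}$ is tight and Gaussian. Hence the class is totally bounded in $L^2(\pi_1)$, and $\hat N^T$ is asymptotically equicontinuous for this distance \cite[Example~1.5.10]{VW96}. Use \eqref{split} with $T=2n/\lambda_H$ and $t=\tau_n/T$, which is at most $1$ with probability tending to one. This shows that the empirical process of $\xi_1,\dots,\xi_n$ is asymptotically equicontinuous on $\cF$. So $\cF$ is Donsker.
\qed

\noindent\textit{Proof of Proposition~\ref{Pcent}.} With $\Delta(t):=\lambda_H-z(t)=\lambda_I\int_t^\infty R_I(s)\,ds$, we have
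\[
\hat N^T(g)-\bar N^T(g)=\sqrt T\int_0^1\Delta(Tt)\,\bar g(t)\,dt .
\]
If a sum of $n$ delays exceeds $t$, one of them exceeds $t/n$. For any $\rho_*\in(\rho,1)$, the series defining $R_I$ therefore gives
\[
c\,\Phi(t)\le\Delta(t)\le C\sum_{n\ge1}\rho_*^n\,\Phi(t/n).
\]
So each of the two conditions holds for $\Phi$ if and only if it holds for $\Delta$.

In (1), the supremum of the difference is a positive multiple of $T^{-1/2}\int_0^T\Delta(t)\,dt$. As $\Delta$ is nonincreasing, this vanishes if and only if $\sqrt t\,\Delta(t)\to0$.

In (2), the difference is a linear functional on $L^2(\pi_1)$ with norm $\|\Delta\|_{L^2[0,T]}$. If $\Delta\in L^2$, it tends to zero on the functions that vanish near $t=0$, and hence uniformly on totally bounded sets. Otherwise, by the uniform boundedness principle, it is unbounded on a single function.
\qed

\noindent\textit{Proof of Theorem~\ref{T3}.} We may take $\mu_0=0$, since finitely many bounded shots are negligible. We have
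\[
\big|N_H(\one_{[0,t]}\psi(\infty,\cdot))-S_H^\psi(t)\big|\le S_H^{\psi^*}(t).
\]
A cluster contributes to the right side the difference of the two processes
\[
\sum_{1\le k\le K,\ t_k\le t}\psi^*(0,u_k)\qquad\text{and}\qquad\sum_{1\le k\le K,\ t_k\le t}\big(\psi^*(0,u_k)-\psi^*(t-t_k,u_k)\big).
\]
They are nondecreasing and have the same square integrable limit. By Lemma~\ref{Lmon}, $S_H^{\psi^*}$ differs from its mean by $o_\PP(\sqrt T)$, uniformly on $[0,T]$. The mean is $\int_0^tz(t-s)\nu_H(\psi^*(s,\cdot))\,ds$. By monotonicity, it is $o(\sqrt t)$ if and only if $\sqrt t\,\nu_H(\psi^*(t,\cdot))\to0$. Sufficiency now follows from Theorem~\ref{T1} and Proposition~\ref{Pcent}. For nondecreasing $\psi$, the first display is an equality without the absolute value, which gives necessity.
\qed

\subsection{Proof of Theorem~\ref{T2}(1)}

From now on, Condition~\ref{C1} holds and $\mu_0=0$. The numbers $2^j\nu(m\ge2^j)^{1/2}$, $j\ge0$, are square summable. Convolve them with $2^{-|j|/8}$, add $2^{-j/8}$, and multiply by a small constant. This gives numbers $\beta_j\in(0,1/2]$ with
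\begin{equation}\label{beta}
\sum_j\beta_j^2<\infty,\qquad\nu(m\ge2^j)\le C4^{-j}\beta_j^2,\qquad\beta_k\le2^{|j-k|/8}\beta_j .
\end{equation}

It suffices to prove \eqref{maxineq}. Indeed, apply it to $\cG_\delta$. Then \eqref{Dfacts} and dominated convergence give asymptotic equicontinuity, and Lemma~\ref{Lfidi} identifies the limit.

Let $\cH\subset L^2(\pi)$ be a countable class supported in a bounded time interval. We abbreviate $\|\cdot\|=\|\cdot\|_\cH$ and $\cR(\mu)=\cR(\mu,\cH)$. For a quantity $\Psi$ depending on $\cH$, we write $\Psi\preceq\eta$ if there are $a_k,q_k\ge0$, independent of $\cH$, such that
\[
\Psi\le\sum_ka_k\cR(q_k\pi)\qquad\text{and}\qquad\sum_ka_k\sqrt{q_k}\le C\eta .
\]
Countably many such bounds can be added. For $\cH=\{g_T:g\in\cG\}$ we have $\cR(q\pi)=\sqrt q\,\omega(qT,\cG)$ and $w(\cH)=w(\cG)$. So our goal is
\begin{equation}\label{goal}
\E\|N_H-z\pi\|-Cw(\cH)\preceq1 .
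\end{equation}

We use three elementary facts.
\begin{enumerate}
\item[(i)] $\cR$ is nondecreasing and subadditive in $\mu$, and $\E\|\tilde\Pi_\mu\|\le2\cR(\mu)$.
\item[(ii)] Replacing each $h$ by $h(\cdot+s,\cdot)$, $s\ge0$, increases neither $\cR(q\pi)$ nor $w$. Hence convolving a random measure in time with a finite measure on $\mathbb{R}_+$ multiplies bounds of the above type by at most its mass.
\item[(iii)] Let $y_i$ be finitely many vectors, and let $J$ be a random set of indices independent of the signs. If $\PP(i\in J)\ge c$ for every $i\in I$, then $\E\|\sum_{i\in I}\epsilon_iy_i\|\le c^{-1}\E\|\sum_{i\in J}\epsilon_iy_i\|$.
\end{enumerate}
Fact (iii) follows from Jensen's inequality and the contraction principle.

\begin{lemma}\label{Lshot}
Let $Y=\sum_if_i$, where the \emph{shots} $f_i$ form a Poisson process of nonnegative functions of time.
\begin{enumerate}
\item[(1)] If $\E Y\le\delta$ and $\mu(f_i)\le M$ for all shots, then $\E\cR(Y\mu)\le\sum_k\cR(\delta\gamma_k\mu)$. Here the numbers $\gamma_k\le1$ depend only on $M$, and $\sum_k\sqrt{\gamma_k}\le C\sqrt{1+M}$.
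\item[(2)] If $\pi(f_i)\le M$ and $\E Y\le pM$, then $\E\|(Y-\E Y)\pi\|\preceq M\sqrt p$.
\item[(3)] If, in addition to the assumptions of (2), $f_i\le b$, then
\[
\E\cR(Y\pi)\preceq\sqrt b+\frac{pM}{\sqrt b}\sqrt{(1+M)(1+pM^2/b)} .
\]
\end{enumerate}
\end{lemma}
\proof (1) Realize $\Pi_{Y\mu}$ by letting each shot emit a Poisson number, with mean $\mu(f_i)$, of independent points with law $f_i\mu/\mu(f_i)$. For $x\le M$,
\[
x^{-1}\PP(\mathrm{Poi}(x)\ge k)\le\gamma_k:=k^{-1}\PP(\mathrm{Poi}(M)\ge k-1).
\]
The $k$-th points of all shots therefore form a Poisson measure with intensity at most $\delta\gamma_k\mu$. Sum over $k$. The bound on the $\gamma_k$ holds because $\gamma_k\le1/k$, and $\gamma_k\le e^{1-k}$ for $k\ge8M+1$.

(2) Let shot $i$ emit at most one point $x_i$, with subprobability law $f_i\pi/M$. These points form a Poisson measure with intensity at most $p\pi$. By symmetrization and Jensen's inequality,
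\[
\E\|(Y-\E Y)\pi\|\le2\E\Big\|\sum_i\epsilon_if_i\pi\Big\|\le2M\cR(p\pi).
\]

(3) Realize $\Pi_{Y\pi}$ as in (1). The points at which $Y\le2b$ contribute at most $\cR(2b\pi)$. Color the shots red or blue by fair coins, and let $Y^{\rm r}$ and $Y^{\rm b}$ be the two sums, which are independent. Suppose that shot $i$ emits a point at a time $t$ with $Y(t)>2b$. The other shots then sum to more than $b$ at $t$. So, with probability at least $1/4$ over the colors, $i$ is red and $Y^{\rm b}(t)\ge b/2$. By (iii) and (1), these points contribute at most
\[
4\E\cR\big(Y^{\rm r}\one_{\{Y^{\rm b}\ge b/2\}}\pi\big)\le4\sum_k\E\cR\big(2pM\gamma_kb^{-1}Y^{\rm b}\pi\big).
\]
Apply (1) again, now to $Y^{\rm b}$ and $\mu=2pM\gamma_kb^{-1}\pi$, for which $\mu(f_i)\le2pM^2/b$.
\qed

We now adjust the splitting in Condition~\ref{C2}. Say that a mark $u$ has \textit{level} $j\ge1$ if $2^j\le\|\phi''(u)\|_{L^1}<2^{j+1}$, and level $0$ otherwise. Let $\U_j$ be the set of marks of level $j$, and let $\kappa(u):=\|\phi''(u)\|_{L^2}^2$. For $j\ge1$,
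\begin{equation}\label{levels}
\nu(\U_j)\le C4^{-j}\beta_j^2,\qquad\int_{\U_j}e^{\varepsilon\kappa}\,d\nu\le C4^{-j}.
\end{equation}
Set $b_j:=2^{-j}\beta_j^{-2}$. By \eqref{beta}, $b_j\ge2^{-j}$ and $b_{j+1}\le2^{-3/4}b_j$.

On $\U_0$, move all of $\phi''$ to $\phi'$. On $\U_j$, $j\ge1$, move $(\phi''-b_j)_+$ to $\phi'$. This part has mass at most $\kappa/b_j$, and \eqref{levels} gives $\|\kappa\one_{\U_j}/b_j\|_{2,1}\le C\beta_j^2$. These bounds are summable, so the mass of the new $\phi'$ is still in $L^{2,1}(\nu)$. We keep the levels and $\kappa$ unchanged. On $\U_j$ we now have
\[
\phi''\le b_j,\qquad\|\phi''(u)\|_{L^1}\le2^{j+1},\qquad\|\phi''(u)\|_{L^2}^2\le\kappa(u).
\]

The next lemma is the central estimate. Lemma~\ref{Lshot}(2) bounds level $j$ by $\beta_j$, which is only square summable, so the levels must be treated together.

\begin{lemma}\label{Lgauss}
Let $(s_i,u_i)$ be a Poisson process with intensity at most $C\,ds\,\nu(du)$, carried by marks of positive level. Let $f_i:=\phi''(\cdot-s_i,u_i)$ and $Y:=\sum_if_i$. Then $\E\|(Y-\E Y)\pi\|-Cw(\cH)\preceq1$.
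\end{lemma}
\proof By symmetrization it suffices to consider $\sum_i\epsilon_if_i\pi$. Let $j_i$ be the level of $u_i$, let $\kappa_i:=\kappa(u_i)$, and define
\[
v_i:=(2^{j_i}f_i)\wedge1,\qquad Y_j:=\sum_{i:\ j_i\le j,\ 2^{-j_i}\le b_j}v_i,\qquad\check f_i:=f_i\one_{\{Y_{j_i}\le100\}} .
\]
The levels $k$ that occur in $Y_j$ satisfy $1\le2^{j-k}\le\beta_j^{-2}$, and level $k$ contributes at most $C\beta_k^2$ to $\E Y_j$. By \eqref{beta}, $\E Y_j\le\delta_j:=C\beta_j^{3/2}$.

\smallskip
\textit{Step 1: the parts $f_i-\check f_i$.} Fix $j$. Let each shot of level $j$ emit at most one point $x_i$, with law $2^{-j-1}f_i\pi$. These points form a Poisson measure with intensity at most $p_j\pi$, where $p_j:=C4^{-j}\beta_j^2$. Color all shots red, blue or green, uniformly and independently. Suppose that $Y_j(x_i)>100$. Since all summands are at most $1$, Chebyshev's inequality shows that, with probability at least $1/6$ over the colors, $i$ is red and $Y_j^{\rm b}(x_i),Y_j^{\rm g}(x_i)\ge1$. Jensen's inequality and (iii) yield
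\[
\E\Big\|\sum_{j_i=j}\epsilon_i(f_i-\check f_i)\pi\Big\|
\le2^{j+1}\E\Big\|\sum_{j_i=j}\epsilon_i\one_{\{Y_j(x_i)>100\}}\delta_{x_i}\Big\|
\le C2^j\,\E\cR\big(p_jY_j^{\rm b}(Y_j^{\rm g}\wedge1)\pi\big).
\]
Every summand of $Y_j$ satisfies $p_j\pi(v_i)\le C$. Apply Lemma~\ref{Lshot}(1) first to $Y_j^{\rm b}$ and then to $Y_j^{\rm g}$. The right side is $\preceq2^j\sqrt{p_j}\,\delta_j\le C\beta_j^{5/2}$, which is summable in $j$.

\smallskip
\textit{Step 2: the parts $\check f_i$.} Let $X(g):=\sum_i\epsilon_i\int\check f_ig\,dt$. For $g$ with bounded support and $\|g\|_{L^2}=1$, we claim that
\begin{equation}\label{subg}
\PP(|X(g)|>Cy)\le3e^{-y^2},\qquad y\ge1 .
\end{equation}
Put $\alpha_i:=\int f_i|g|\,dt$ and $I:=\{i:\alpha_i>4/y\}$. By Young's inequality, $\E\sum_i\alpha_i^2\le C\nu(m^2)$. Let $X_0$ be the part of $X(g)$ with $i\notin I$. The exponential formula for Poisson processes gives
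\[
\E e^{\pm yX_0}\le\E\prod_{i\notin I}\cosh(y\alpha_i)=\exp\Big(\E\sum_{i\notin I}(\cosh(y\alpha_i)-1)\Big)\le e^{Cy^2}.
\]
Thus $|X_0|\le Cy$ with probability at least $1-2e^{-y^2}$.

For a shot of level $j$, the region $\{y|g|\le2^{-j}\}$ contributes at most $2/y$ to $\alpha_i$. Fix a mark of level $j$. By Markov's inequality, the starting times for which the shot belongs to $I$ have Lebesgue measure at most $y2^j\int|g|\one_{\{y|g|>2^{-j}\}}dt$. By \eqref{levels},
\[
\E\sum_{i\in I}e^{\varepsilon\kappa_i}\le Cy\int|g|\sum_j2^{-j}\one_{\{2^{-j}<y|g|\}}\,dt\le Cy^2 .
\]
Hence $V:=\sum_{i\in I}(1+\kappa_i)$ satisfies $\E e^{\varepsilon V}\le e^{Cy^2}$. So $V\le Cy^2$ with probability at least $1-e^{-y^2}$.

It remains to bound $\sum_{i\in I}\int\check f_i|g|\,dt$ by $Cy$ on this event. We split each integral into three regions.

The regions $\{y|g|\le2^{-j_i}\}$ contribute at most $2V/y$.

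For the regions $\{y|g|>b_{j_i}\}$, note that $f_i\le b_{j_i}v_i$, so $\sum_{j_i=j}\check f_i\le100\,b_j$. As $b_j$ decreases geometrically, these regions contribute at most
\[
100\int|g|\sum_jb_j\one_{\{b_j<y|g|\}}\,dt\le Cy .
\]

For the remaining regions, let $B_j:=\{2^{-j}<y|g|\le b_j,\ Y_j\le100\}$. By the Cauchy--Schwarz inequality, they contribute at most
\[
\Big(\sum_{i\in I}\int\frac{f_i^2}{v_i}\,dt\Big)^{1/2}\Big(\int g^2\sum_iv_i\one_{B_{j_i}}\,dt\Big)^{1/2}.
\]
Since $f_i^2/v_i\le f_i^2+2^{-j_i}f_i$, the first factor is at most $\sqrt{2V}$. For the second, fix $t\in\bigcup_jB_j$ and let $j$ be the largest level with $t\in B_j$. Every level $k$ with $t\in B_k$ satisfies $k\le j$ and $2^{-k}<b_j$, so it occurs in $Y_j$. The inner sum at $t$ is therefore at most $Y_j(t)\le100$. This proves \eqref{subg}.

\smallskip
By the majorizing measure theorem \cite{T87}, if the increments of a process are subgaussian with respect to the canonical distance of a centered Gaussian process, then its expected oscillation is at most a constant times that of the Gaussian process. Since $X$ is linear and $\|\bar h\|_{L^2}\le\|h\|_{L^2(\pi)}$, this applies on $\cH\cup\{0\}$ and gives $\E\sup_{h\in\cH}|X(\bar h)|\le Cw(\cH)$.
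\qed

\noindent\textit{Proof of \eqref{goal}.} We reduce the self-exciting population to the Poisson systems treated above.

\smallskip
\textit{Step 1: decomposition by levels.} Generate the children of each individual separately from $\phi'$ and from $\phi''$. Let $N^{(j)}$ be the population obtained by deleting the $\phi''$-children of all individuals of level greater than $j$, together with their descendants. Then $N^{(j)}\uparrow N_H$. The kernel of $N^{(0)}$ is $\phi'$, so \eqref{rank} and Lemma~\ref{Lsize}(2) give
\[
\E\|N^{(0)}-\E N^{(0)}\|\preceq1 .
\]
For $j\ge1$, the kernel of $N^{(j)}$ has masses at most $\|\phi'(u)\|_{L^1}+m(u)\wedge2^{j+1}$. By Lemma~\ref{Lsize}(2), the number $K^{(j)}$ of descendants under this kernel satisfies
\begin{equation}\label{Kj}
\sum_n\PP(K^{(j)}\ge n)^{1/2}\le Cj ,
\end{equation}
whether the ancestor has mark law $\nu_I$ or $\nu_H$.

Call an individual of level $j\ge1$ a \textit{record} if it is an immigrant or belongs to $N^{(j-1)}$. Let $Z_j$ be the sum of $\phi''(\cdot-s,u)$ over the records $(s,u)$ of level $j$. Given the immigrants and the clusters of $N^{(j-1)}$, the $\phi''$-children of these records form a Poisson measure with intensity $Z_j\pi$. They found independent families with the kernel of $N^{(j)}$, and these families make up $N^{(j)}-N^{(j-1)}$.

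Let $\Theta_{j,k}$ be the subprobability law of the birth time of the $k$-th member of such a family, measured from the birth of the founder, who is the first member. Let $q_{j,k}$ be its mass. By \eqref{Kj}, $\sum_k\sqrt{q_{j,k}}\le Cj$. The measures $\Theta_j:=\sum_k\Theta_{j,k}$ increase to a measure $\Theta$ of mass $1/(1-\rho)$. The deletion lowers the mean number of children by at most $\nu_H(m\one_{\{m\ge2^{j+1}\}})\le C2^{-j}$. So $\Theta-\Theta_j$ has mass at most $C2^{-j}$.

With $M_j:=N^{(j)}-N^{(j-1)}-(Z_j*\Theta_j)\pi$, we obtain
\begin{equation}\label{decomp}
N_H-z\pi=\big(N^{(0)}-\E N^{(0)}\big)+\sum_{j\ge1}M_j+\sum_{j\ge1}\big((Z_j-\E Z_j)*\Theta_j\big)\pi .
\end{equation}
Both series converge in $L^1$ on each $h\in\cH$. Arguing conditionally as in \eqref{rank}, we also get
\begin{equation}\label{Mj}
\E\|M_j\|\le2\sum_k\E\cR\big((Z_j*\Theta_{j,k})\pi\big).
\end{equation}

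\textit{Step 2: one record per cluster.} In each cluster that contains a record, choose one of the highest level and call it the \textit{leader}. The times and marks of the leaders form a Poisson process with intensity at most $C\,ds\,\nu(du)$. Write $Z_j=Z_j^{\rm l}+Z_j^{\rm o}$, where the first term comes from leaders and the second from the other records. Let $n_j$ be the number of other records of level $j$ in a cluster. We claim that
\begin{equation}\label{nj}
\sum_{k\ge1}\Q(n_j\ge k)^{1/2}\le Cj\,8^{-j/2}.
\end{equation}
Let $B$ be the event that the cluster contains an individual of level at least $j$, so that $\Q(B)\le C4^{-j}$. If $n_j\ge1$, there are two such individuals. Summing over the breadth-first number of the second one gives
\[
\Q(n_j\ge1)\le C4^{-j}\Q[K\one_B]\le C8^{-j}.
\]
If $n_j>k$, then either $K^{(j)}\ge ck4^j$, or at least $k$ among the first $\lfloor ck4^j\rfloor$ i.i.d.\ marks in the exploration of the truncated cluster have level $j$. For small $c$, the latter event has probability at most $e^{-k}$. We use the first bound for $k\le3j$, and the second bound together with \eqref{Kj} for larger $k$. The sum in \eqref{nj} is then at most $Cj8^{-j/2}+Ce^{-3j/2}+Cj4^{-j}$, which proves the claim.

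For each $k$, the $k$-th of the other records of level $j$, taken over all clusters, again form a Poisson process. The sum of their shots satisfies the assumptions of Lemma~\ref{Lshot}(2) with $M=2^{j+1}$ and $p=\lambda_I\Q(n_j\ge k)$.

\smallskip
\textit{Step 3: summation.} Let $\Theta'$ be a measure of mass $q\le1$. After convolution with $\Theta'$, shots of level $j$ have mass at most $M=q2^{j+1}$ and height at most $qb_j\le b:=Cq2^{-j/4}$. Apply Lemma~\ref{Lshot}(3) with $p=C4^{-j}$ to the leaders, and Lemma~\ref{Lshot}(1) with \eqref{nj} to the other records. This gives
\[
\E\cR\big((Z_j^{\rm l}*\Theta')\pi\big)\preceq\sqrt q\,(2^{-j/8}+2^{-j/4}),\qquad
\E\cR\big((Z_j^{\rm o}*\Theta')\pi\big)\preceq\sqrt q\,j2^{-j/2}.
\]
By \eqref{Mj} and (i), $\E\|M_j\|\preceq j2^{-j/8}$, which is summable.

The density of the last series in \eqref{decomp} equals
\[
\Big(\sum_j(Z_j^{\rm l}-\E Z_j^{\rm l})\Big)*\Theta-\sum_j(Z_j^{\rm l}-\E Z_j^{\rm l})*(\Theta-\Theta_j)+\sum_j(Z_j^{\rm o}-\E Z_j^{\rm o})*\Theta_j .
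\]
The first term is covered by Lemma~\ref{Lgauss} and (ii). By Lemma~\ref{Lshot}(2), (ii) and \eqref{nj}, the expected norms of the $j$-th terms of the other two sums are $\preceq2^{-j}$ and $\preceq j2^{-j/2}$. This proves \eqref{goal}.
\qed

\subsection{Proof of Theorem~\ref{T2}(2)}\label{Snec}

Condition~\ref{C1} is necessary by Theorem~\ref{T1}, so we continue to assume it. If $2^j\le m(u)<2^{j+1}$ with $j\ge0$, put $L(u):=\log(1/\beta_j)$. If $m(u)<1$, put $L(u):=1$. The following proposition holds for arbitrary kernels.

\begin{proposition}\label{Pnec}
Suppose that for every $A\ge1$ there is a measurable $\chi:\mathbb{R}_+\times\U\to[0,1]$, nonincreasing in time, such that $G(u):=\int_0^\infty\phi(t,u)\chi(t,u)\,dt$ satisfies
\begin{equation}\label{visible}
G(u)\ge\sqrt{AL(u)}\,\|\chi(u)\|_{L^2}\quad\text{for all }u,
\end{equation}
and $G\notin L^{2,1}(\nu)$. Then there is a uniformly bounded Donsker class $\cG$ of step functions of time for which $\|\hat N^T\|_\cG$ is not bounded in probability as $T\to\infty$.
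\end{proposition}
\proof Fix $A$. The constants $c,C$ below do not depend on $A$, although the meaning of ``large $k$'' does.

\smallskip
\textit{Step 1: choice of scales.} Take $i\in\{H,I\}$ with $G\notin L^{2,1}(\nu_i)$, and set
\[
x_k:=\sup\{x:\nu_i(G\ge x)\ge2\cdot4^{-k}\},\qquad e_k:=2^{-k}x_k .
\]
Then $\sum_ke_k=\infty$. Also $e_k\to0$, because $G\le m\in L^2$. We consider only large $k$ with $e_k\ge\beta_k^2$. The sum of $e_k$ over these indices still diverges.

The set $U_k:=\{G\ge x_k,\ m\le2^k\}$ satisfies $\nu_i(U_k)\ge4^{-k}$. If $u\in U_k$ and $2^j\le m(u)<2^{j+1}$, then $1\le2^{k-j}\le2/e_k$. By \eqref{beta}, $\beta_j\le(2/e_k)^{1/8}e_k^{1/2}\le e_k^{1/4}$. Hence $\chi_u:=x_k\chi(\cdot,u)/G(u)$ satisfies
\[
0\le\chi_u\le1,\qquad\int\phi(t,u)\chi_u(t)\,dt=x_k,\qquad\|\chi_u\|_{L^2}^2\le\theta\ell .
\]
Here $\ell:=4^k$, and $\theta=4^{-d}$ is the smallest power of $4$ that is at least $4e_k^2/(A\log(1/e_k))$. We have
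\begin{equation}\label{theta}
2^{k-d}=o(x_k)\quad\text{as }k\to\infty,\qquad\theta d\le Ce_k^2/A\quad\text{for large }k.
\end{equation}

\textit{Step 2: a finite family on one block.} Let $\cD_k$ consist of $0$ and all functions
\[
g=\sum_{l=1}^d2^{-l}\one_{[a,a+2\ell_l]}\quad\text{with}\quad\|g\|_{L^2}^2\le24\theta\ell,
\]
where $a\in\theta\ell\mathbb{Z}\cap[0,\ell]$ and $\ell_1\le\dots\le\ell_d$ belong to $\{\theta\ell,2\theta\ell,4\theta\ell,\dots,\ell\}$. These functions take values in $[0,1]$ and vanish outside $[0,3\ell]$. There are at most $\binom{3d}{d}$ sequences $(\ell_l)$, so $\log\#\cD_k\le Cd$.

For every $u\in U_k$ and $s\in[0,\ell]$, there is $g\in\cD_k$ with
\begin{equation}\label{dominate}
g(s+t)\ge\chi_u(t)-2^{-d},\qquad t\ge0 .
\end{equation}
To see this, let $\ell_l'\le4^l\theta\ell\le\ell$ be the length of $\{\chi_u>2^{-l}\}$. Round $\ell_l'$ up to an admissible $\ell_l\le2\ell_l'+\theta\ell$, and round $s$ down to $a$. Then \eqref{dominate} holds. Since $\sum_l4^{-l}\ell_l'\le\frac43\theta\ell$, we have $\|g\|_{L^2}^2\le8\sum_l4^{-l}\ell_l\le24\theta\ell$.

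Let $X_v(g):=\sum_x\epsilon_xg(x)$, summed over a homogeneous Poisson process on $[0,4\ell)$ with $v$ points on average. Then
\begin{equation}\label{upper}
\E\max_{g\in\cD_k}X_v(g)\le C\sqrt{v\theta d}+C(v\wedge v^{1/4}).
\end{equation}
For $v\le1$, bound the maximum by the number of points. For $v\ge d^4$, Bernstein's inequality and a union bound give $C\sqrt{v\theta d}+Cd$. For $1\le v\le d^4$, use that each $g$ is at most $\theta^{1/4}$ outside an interval of length $24\sqrt\theta\,\ell$. The number of points in any such interval is at most one plus the number of pairs of points within that distance. The expectation is thus at most $\theta^{1/4}v+1+Cv^2\sqrt\theta\le C$.

\smallskip
\textit{Step 3: the Hawkes measure on one block.} Let $\cD_{k,b}$ be the translate of $\cD_k$ to the block $[4b\ell,4(b+1)\ell)$, $b\ge0$. We claim that
\begin{equation}\label{lower}
\E\max_{g\in\cD_{k,b}}(N_H-z\pi)(g)\ge c\,x_k .
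\end{equation}
If $i=I$, distinguish the immigrant in each cluster. If $i=H$, consider only the clusters with $D_0=1$ and distinguish the single child of the immigrant. In both cases the distinguished individuals have marks with law $\nu_i$, independent of their times. Their times have an intensity that increases to a limit in $(0,\lambda_I]$.

Take the clusters whose distinguished individual lies in the first quarter of the block and has its mark in $U_k$. Select each of them independently with probability $4^{-k}/\nu_i(U_k)$. The number of selected clusters is Poisson with mean in $[c,\lambda_I]$. If exactly one is selected, choose $g$ according to \eqref{dominate} for its distinguished individual. Otherwise take $g=0$.

The unselected clusters are independent of $g$, so their compensated contribution has mean zero. Given that one cluster is selected, the children of its distinguished individual contribute at least $x_k-2^{k-d}$ on average. The mean measure of the selected clusters has density at most $C4^{-k}2^k$ in time. Its integral of $g$ is therefore at most $C2^{-k}\|g\|_{L^1}\le C2^{k-d}$. Now \eqref{lower} follows from \eqref{theta}.

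\smallskip
\textit{Step 4: combining the scales.} Choose a finite set $J$ of admissible indices with $\sqrt A\le\sum_{k\in J}e_k\le2\sqrt A$. Let $T$ be a large power of $4$, and let $n_k:=T4^{-k-1}$. Define the finite class
\[
\cG_A:=\Big\{t\mapsto\sum_{k\in J}n_k^{-1/2}\sum_{b=0}^{n_k-1}g_{k,b}(Tt)\ :\ g_{k,b}\in\cD_{k,b}\Big\}.
\]
The functions $g_{k,b}$ are chosen freely, so the maximum of a linear functional over $\cG_A$ is the sum of the separate maxima. With $v_k:=\lambda/n_k$, \eqref{upper} and \eqref{theta} give
\[
\omega(\lambda,\cG_A)\le C\sum_{k\in J}\Big(\frac{e_k}{\sqrt A}+v_k^{1/2}\wedge v_k^{-1/4}\Big)\le C\qquad\text{for all }\lambda>0,
\]
because the $v_k$ are distinct terms of a geometric sequence. On the other hand, by \eqref{lower}, $S:=\max_{g\in\cG_A}\hat N^T(g)$ satisfies
\[
\E S\ge cT^{-1/2}\sum_{k\in J}n_k^{1/2}x_k\ge c\sqrt A .
\]

Let $\eta_T:=\sum_{k\in J}n_k^{-1/2}$, which bounds all functions in $\cG_A$. Adding a cluster changes $S$ by at most $K\eta_T/\sqrt T$. The Poincar\'e inequality \cite[Theorem~18.7]{LP18} bounds the variance of a Poisson functional by the expected integral of the squared effect of adding a point. Thus $\mathrm{Var}(S)\le\lambda_I\Q[K^2]\eta_T^2$, which tends to zero as $T\to\infty$. We can therefore fix $T=T_A\ge A$ with $\eta_T\le1$ and $\PP(S\ge c\sqrt A)\ge1/2$.

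Finally, let $\cG:=\bigcup_{n\ge1}2^{-n}\cG_{16^n}$. For each $n$, this is the union of a finite class and a class on which the i.i.d.\ empirical process has expected supremum at most $C2^{-n}$ for all sample sizes. Hence $\cG$ is Donsker. But for $T=T_{16^n}$, we have $\|\hat N^T\|_\cG\ge c2^n$ with probability at least $1/2$.
\qed

\noindent\textit{Proof of Theorem~\ref{T2}(2).} Suppose that every Donsker class is Hawkes--Donsker. By Proposition~\ref{Pnec}, there is $A\ge1$ such that $G\in L^{2,1}(\nu)$ for every nonincreasing $\chi$ with values in $[0,1]$ that satisfies \eqref{visible}.

(a) If $\|\phi(u)\|_{L^2}^2\le AL(u)$, set $\phi''=\phi$ and $\chi=0$ at $u$. Otherwise, choose $b(u)>0$ with $\|\phi(u)\wedge b(u)\|_{L^2}^2=AL(u)$, and set $\phi''=\phi\wedge b$ and $\chi=\phi''/b$. Then $\chi$ is nonincreasing. With $\phi':=\phi-\phi''$, in both cases
\[
G(u)=\|\phi'(u)\|_{L^1}+\sqrt{AL(u)}\,\|\chi(u)\|_{L^2}.
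\]
So \eqref{visible} holds, and $\|\phi'(\cdot)\|_{L^1}\in L^{2,1}(\nu)$. Moreover, by \eqref{beta}, for $x\ge1$,
\[
\int_{\{m\ge x\}}\exp\big(\|\phi''(u)\|_{L^2}^2/A\big)\,\nu(du)\le C\sum_{2^{j+1}>x}4^{-j}\beta_j\le Cx^{-2}.
\]
Thus Condition~\ref{C2} holds with $\varepsilon=1/A$.

(b) Choose $\gamma\in(1/\theta_0,2)$. Let $B$ be the set of marks for which more than half of the mass of $\phi(\cdot,u)$ lies beyond $m(u)^\gamma$. Then
\[
\int_Bm^{1+\gamma\theta_0}\,d\nu\le2\int_0^\infty t^{\theta_0}(\phi_H+\phi_I)(t)\,dt<\infty,
\]
so $m\one_B\in L^{2,1}(\nu)$. Take $\chi(\cdot,u)=\one_{[0,m(u)^\gamma]}$ if $u\notin B$ and $m(u)\ge m_0$, and $\chi(\cdot,u)=0$ otherwise. By \eqref{beta}, $L\le C\log(2+m)$. Hence \eqref{visible} holds for large $m_0$. It follows that $m\le m_0+m\one_B+2G$ belongs to $L^{2,1}(\nu)$.

(c) Argue as in (b) with $\gamma=1$. In this case $m$ is bounded on $B$.

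In cases (b) and (c), Condition~\ref{C2} then holds with $\phi''=0$. The converse implications follow from part (1).
\qed

It remains to treat Example~\ref{Ex1} with $\gamma>1$. There $L\le C\log\log m$ for large $m$. Take $\chi=\one_{[0,1/\delta]}$ when $m\ge m_0$, and $\chi=0$ otherwise. Then $G=(1-e^{-1})m\one_{\{m\ge m_0\}}\notin L^{2,1}(\nu)$. For each $A$, \eqref{visible} holds once $m_0$ is large, so Proposition~\ref{Pnec} applies.

\section{Conclusion}

Subcriticality and square integrability of $m$ are exactly what the functional CLT for marked Hawkes point measures requires. They already give uniformity over all Donsker classes of functions of the mark. Uniformity over all Donsker classes in time and mark also depends on how widely large families are spread. Condition~\ref{C2} describes this dependence exactly for nonincreasing kernels, product kernels and kernels with a time moment of order greater than $1/2$.

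For arbitrary kernels the condition is sufficient, but Example~\ref{Ex2} shows that it is not necessary, and we do not obtain a characterization. That example suggests that a general criterion must also measure how random the shape of $\phi(\cdot,u)$ is.

\end{document}
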